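# Isomorphism classes of radially weighted spaces of holomorphic functions in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a radial growth function on the unit ball of $\mathbb C^n$ or on $\mathbb C^n$, and let $H_u$ be the Banach space of holomorphic functions with $|f(z)|\le Cu(|z|)$. We determine the isomorphism class of $H_u$ for every $u$ and every $n$. For $n\ge2$ exactly three classes occur: $\ell_\infty$, $H^\infty$ of the disc, and $H^\infty$ of the ball. Two conditions on the Legendre transform of $u$ decide among them. We also show that the corresponding space of harmonic functions of one complex variable is always isomorphic to $\ell_\infty$ or to $H^\infty$ of the disc. Finally, we classify the closures of the polynomials in all these spaces.

## 1. Introduction

Let $R\in\{1,\infty\}$ and $\Omega_n=\{z\in\mathbb C^n:|z|<R\}$. A *growth function* is a positive, continuous, nondecreasing function $u$ on $[0,R)$ such that $u(r)/r^k\to\infty$ as $r\to R$ for every $k\ge0$. Put
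$$\|f\|_u=\sup_{z\in\Omega_n}\frac{|f(z)|}{u(|z|)}.$$
Let $H_u(\Omega_n)$ be the space of holomorphic functions on $\Omega_n$ with finite norm. Let $h_u$ be the space of complex harmonic functions on $\Omega_1$ with finite norm. We write $\mathbb B_n$ for the unit ball, $\mathbb D=\mathbb B_1$, and $\cong$ for isomorphism of Banach spaces.

The problem of identifying these spaces goes back to the work of Shields and Williams [13] on regular weights. For holomorphic functions of one variable it was solved by Lusky.

**Theorem 1.1** (Lusky [6]). *For every $u$, the space $H_u(\Omega_1)$ is isomorphic to $\ell_\infty$ or to $H^\infty(\mathbb D)$. Both classes also occur among the spaces $h_u$.*

Lusky characterized the first holomorphic case by a condition on the weight, called (B). Lusky and Taskinen [7] proved that (B) gives $\ell_\infty$ in several variables too. Two questions remain, and to my knowledge neither has been answered. What is $H_u(\Omega_n)$ for a general $u$ when $n\ge2$? Does $h_u$ have any further isomorphism classes?

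We express the answers through the *Legendre transform*
$$\ell(k)=\inf_{0<r<R}\frac{u(r)}{r^k},\qquad k=0,1,2,\dots$$
This sequence is log-concave; see [2], whose terminology we follow. Hence at the radius $r_k=\ell(k-1)/\ell(k)$, the terms $\ell(j)r_k^j$ attain their maximum at $j=k-1$ and $j=k$.

**Definition 1.2.** For $k\ge1$, let
$$I_k=\{j\ge0:\ \ell(j)r_k^j\ge e^{-1}\ell(k)r_k^k\}.$$
The *widths* $W_k^+$ and $W_k^-$ are the numbers of $j\in I_k$ with $j\ge k$ and with $j<k$, respectively.

Thus $I_k=\{k-W_k^-,\dots,k-1+W_k^+\}$, with $W_k^+\ge1$ and $1\le W_k^-\le k$. Consider the following conditions.

* **(W1)** There is a constant $C$ such that $W_k^+\le Ck$ for all $k$.
* **(W2)** There is a constant $C$ such that $C^{-1}W_k^-\le\min(W_k^+,k)\le CW_k^-$ for all $k$.

**Example 1.1.** Let $R=\infty$ and $u(r)=e^{r^2}$. Then $\ell(k)=(2e/k)^{k/2}$, and both widths are of order $\sqrt k$. Both conditions hold.

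**Example 1.2.** Let $R=1$ and $u(r)=\log\frac e{1-r}$. Then $\ell$ is nondecreasing and $\ell(k)\sim\log k$. Log-concavity gives $|\log r_k|=o(1/k)$. Hence $W_k^+/k\to\infty$, while $W_k^-\ge k/2$ for large $k$. So (W2) holds and (W1) fails.

**Example 1.3.** Let $R=\infty$, take integers $0=k_0<k_1<\cdots$, and set
$$u(r)=\max_{j\ge0}\ r^{k_j}\exp\Big(-2\sum_{i=1}^j i(k_i-k_{i-1})\Big).$$
For $k_{j-1}<k\le k_j$ we have $r_k=e^{2j}$ and $I_k=\{k_{j-1},\dots,k_j\}$. Hence (W1) means that $k_{j+1}/k_j$ is bounded for $j\ge1$, and (W2) means that $k_{j+1}-k_j$ is bounded.

Our main result, Theorem 3.1, is the following classification.

| Condition on $u$ | Class of $H_u(\Omega_n)$ | Instance in Example 1.3 |
|---|---|---|
| (W1) and (W2) | $\ell_\infty$ | $k_j=j$ |
| (W1), not (W2) | $H^\infty(\mathbb D)$ | $k_j=j^2$ |
| not (W1) | $H^\infty(\mathbb B_n)$ | $k_j=j!$ for $j\ge1$ |

Our second result, Theorem 4.1, says that $h_u\cong\ell_\infty$ under (W2) and $h_u\cong H^\infty(\mathbb D)$ otherwise. Section 4 also treats the closures of the polynomials. In Section 5 we use a theorem of Bourgain to check that the three classes are different when $n\ge2$.

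The method of cutting a weighted space into polynomial blocks by de la Vallée Poussin means is Lusky's [6]. We develop it in a form that covers holomorphic and harmonic functions together. Theorem 1.1 is not used in the proofs.

## 2. Legendre transform and block decomposition

Write $E\prec F$ if the identity of $E$ factors through $F$, that is, if $E$ is isomorphic to a complemented subspace of $F$. We need the following standard facts; see [9], [5] and [15].

**Fact 2.1.** If $E\prec F\prec E$, and $F\cong\ell_\infty(F)$ or $F\cong c_0(F)$, then $E\cong F$.

**Fact 2.2.** $L^\infty(\mathbb T)\cong\ell_\infty$. An infinite-dimensional space $E\prec\ell_\infty$ is isomorphic to $\ell_\infty$. The same statement holds for $c_0$.

Throughout, $X$ is either $H_u(\Omega_n)$ or $h_u$. Constants $C$ may depend on $n$ and $u$, and may change from line to line.

We write $f=\sum_{k\ge0}f_k$ for the homogeneous expansion. In the harmonic case $f_k=c_kz^k+c_{-k}\bar z^k$ for $k\ge1$. The *spectrum* of $f$ is $\{k:f_k\neq0\}$. Put
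$$M_s(f)=\max_{|z|=e^s}|f(z)|,\qquad T_\eta f=\sum_k\eta(k)f_k .$$
Cauchy's estimate gives $M_s(f_k)\le2M_s(f)$. If $\eta(0)=0$, let $T_\eta^+f=\sum_{k\ge1}\eta(k)c_kz^k$ in the harmonic case, and $T_\eta^+=T_\eta$ in the holomorphic case.

**Lemma 2.1.** *Let $\eta$ be Lipschitz on $[0,\infty)$.*

1. *If $|\eta(t)|+h^{-1}|\eta'(t)|\le Ae^{-h|t-\tau|}$ a.e. for some $h>0$ and $\tau\in\mathbb R$, then $M_s(T_\eta f)\le2A\,M_s(f)$.*
2. *Suppose that $|\eta|\le1$, $|\eta'|\le1/w$, and $\eta$ vanishes off an interval of length at most $\kappa(1+w)$. Then $M_s(T_\eta f)\le C_\kappa M_s(f)$.*

*If $\eta(0)=0$, both estimates also hold for $T_\eta^+$.*

*Proof.* Part (1) is the Carlson–Beurling argument. Extend $\eta$ to $\mathbb R$, evenly for $T_\eta$ and by zero for $T_\eta^+$. Then $\|\eta\|_2^2\le2A^2/h$ and $\|\eta'\|_2^2\le2A^2h$. Write $\eta(t)=\int e^{it\theta}K(\theta)\,d\theta$. By Plancherel's theorem,
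$$\|K\|_1^2\le\int\frac{d\theta}{h^2+\theta^2}\int(h^2+\theta^2)|K|^2\,d\theta\le2A^2 .$$
The operator in question is $f\mapsto\int f(e^{i\theta}\cdot)K(\theta)\,d\theta$, which proves (1).

For (2), if $w\ge1$, apply (1) with $h=1/w$ and $A=2e^{2\kappa}$. If $w<1$, at most $2\kappa+1$ terms are involved, and Cauchy's estimate suffices. ∎

For $x>0$, let $v_x$ equal $1$ on $[0,x]$, vanish on $[2x,\infty)$, and be linear in between. By part (2), the operators $T_{v_x}$ are uniformly bounded for each $M_s$.

**Lemma 2.2.**

1. *If $g$ has spectrum in $[a,b]$, then $M_s(g)\le Ce^{\xi(s-\sigma)}M_\sigma(g)$, where $\xi=a$ for $s\le\sigma$ and $\xi=b$ for $s\ge\sigma$.*
2. *Let $\alpha<s<\beta$. If $M_\alpha(f)\le Ae^{\tau\alpha}$ and $M_\beta(f)\le Ae^{\tau\beta}$, then $M_s(f)\le CAe^{\tau s}$.*

*Proof.* For (1), apply Lemma 2.1(1) to $\eta(t)=e^{-|s-\sigma||t-\xi|}$.

For (2), use the identity $e^{xs}=\eta_1(x)e^{x\alpha}+\eta_2(x)e^{x\beta}$ with $x=k-\tau$, where
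$$\eta_1(x)=\frac{\sinh x(\beta-s)}{\sinh x(\beta-\alpha)},\qquad \eta_2(x)=\frac{\sinh x(s-\alpha)}{\sinh x(\beta-\alpha)} .$$
We have $0\le\eta_1\le e^{-(s-\alpha)|x|}$. Since $y\coth y$ is $1$-Lipschitz, also $|\eta_1'|\le(s-\alpha)\eta_1$. The same bounds hold for $\eta_2$ with $\beta-s$ in place of $s-\alpha$. Now apply Lemma 2.1(1) to both terms. ∎

Put $s_k=\log r_k$. For $k\ge1$, the infimum defining $\ell(k)$ is attained at some radius $e^{\alpha_k}<R$. Testing $\ell(k\pm1)$ at this radius gives $s_k\le\alpha_k\le s_{k+1}$. Since $\ell(k)r^k\le u(r)$ for all $k$ and all $r<R$, we have $s_k\to\log R$.

Let $\lambda$ be the piecewise linear interpolation of $\log\ell(k)$. For $s<\log R$ and $t\ge0$, define
$$\Psi(s)=\max_{k}\big(\lambda(k)+ks\big),\qquad D_s(t)=\Psi(s)-\lambda(t)-ts .$$
Then $e^{\Psi(s)}\le u(e^s)$, with equality at each $\alpha_k$, and $\Psi$ has slope $k$ on $[s_k,s_{k+1}]$. The function $D_s$ is convex, has minimum $0$, and tends to infinity with $t$. Moreover,
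$$D_s'(t)=s_k-s\quad(k-1<t<k),\qquad I_k=\{j\in\mathbb Z_{\ge0}:D_{s_k}(j)\le1\}. \tag{2.1}$$
For each fixed $t$,
$$D_s(t)\to\infty\quad\text{as }s\to\log R. \tag{2.2}$$
This is clear if $R=\infty$. If $R=1$, it follows from $\ell(k)\ge u(e^{\alpha_k})\to\infty$.

**Lemma 2.3.** *For $f\in X$ and $s<\log R$, we have $M_s(f)\le C\|f\|_u\,e^{\Psi(s)}$.*

*Remark.* For holomorphic functions, the passage from a weight to such a maximum of monomials appears in [1].

*Proof.* Let $\|f\|_u\le1$ and $\alpha_k\le s\le\alpha_{k+1}$. The slopes of $\Psi$ on this interval are $k$ or $k+1$. Hence its chord exceeds $\Psi(s)$ by at most $\min(s-\alpha_k,\alpha_{k+1}-s)$. If this minimum is at most $1$, use Lemma 2.2(2). Otherwise, sum the Cauchy estimates
$$M_s(f_j)\le2\ell(k)e^{ks}e^{-(k-j)}\qquad(j\le k),$$
$$M_s(f_j)\le2\ell(k+1)e^{(k+1)s}e^{-(j-k-1)}\qquad(j>k),$$
obtained at $\alpha_k$ and $\alpha_{k+1}$, respectively.

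For $s\le\alpha_1-1$, use the second estimate with $k=0$, together with $|f(0)|\le\ell(0)$. For $\alpha_1-1\le s\le\alpha_1$, use the maximum principle. ∎

By Lemma 2.2(1), if $g$ has spectrum in $[a,b]$ and $M_\sigma(g)\le e^{\Psi(\sigma)}$, then
$$e^{-\Psi(s)}M_s(g)\le Ce^{D_\sigma(\xi)-D_s(\xi)}, \tag{2.3}$$
with $\xi$ as in that lemma.

We now choose the blocks. Start with $\sigma_1=s_1$, $m_1=1$ and $t_0=w_0=0$. Suppose that $\sigma_i$ and a zero $m_i$ of $D_{\sigma_i}$ have been chosen. Let $t_i>m_i$ satisfy $D_{\sigma_i}(t_i)=1$.

The function $s\mapsto D_s(t_i)$ vanishes at $s^*=s_{\lceil t_i\rceil}$, and $s^*>\sigma_i$ by (2.1). By (2.2), there is $\sigma_{i+1}>s^*$ with $D_{\sigma_{i+1}}(t_i)=1$. Let $m_{i+1}$ be a zero of $D_{\sigma_{i+1}}$. Again by (2.1), $m_{i+1}>t_i$.

Put $w_i=1/(\sigma_{i+1}-\sigma_i)$. Then
$$D_{\sigma_i}(t)-D_{\sigma_{i+1}}(t)=\frac{t-t_i}{w_i},\qquad \Psi(\sigma_{i+1})-\Psi(\sigma_i)=\frac{t_i}{w_i}. \tag{2.4}$$
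By convexity, $D_{\sigma_{i+1}}(m_i)\ge1$ and $D_{\sigma_i}(m_{i+1})\ge1$. Hence (2.4) gives
$$m_i\le t_i-w_i<t_i+w_i\le m_{i+1}. \tag{2.5}$$
Define
$$B_i=[t_{i-1}-w_{i-1},\ t_i+w_i],\qquad B_i'=[t_{i-1}-\tfrac12w_{i-1},\ t_i+\tfrac12w_i].$$
We have $D_{\sigma_i}\le1$ on $[t_{i-1},t_i]$. By (2.4) and (2.5), $D_{\sigma_i}\le2$ on $B_i$.

Let $P(B)$ be the space of polynomials with spectrum in $B$, with the maximum norm on the unit sphere. These polynomials are holomorphic or harmonic according to $X$. When the distinction matters, we write $P_n(B)$ or $P^h(B)$.

**Proposition 2.4.** *The identity of $X$ has a bounded factorization*
$$X\longrightarrow\Big(\bigoplus_iP(B_i')\Big)_{\ell_\infty}\longrightarrow\Big(\bigoplus_iP(B_i)\Big)_{\ell_\infty}\longrightarrow X,$$
*in which the middle map is the inclusion. The first map takes polynomials to finite sequences, and the last takes finite sequences to polynomials.*

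*Proof.* If $s\le\sigma_i$, then $D_s-D_{\sigma_i}$ is nondecreasing. Thus $D_s$ is nondecreasing on $[m_i,\infty)$ and
$$D_s(m_{i+1})\ge D_s(m_i)+1 .$$
In particular $m_i\to\infty$, and so $\sigma_i\to\log R$. Similarly, if $s\ge\sigma_i$ and $i\ge2$, then $D_s$ is nonincreasing on $[0,m_i]$ and $D_s(m_{i-1})\ge D_s(m_i)+1$.

Let $g_i$ have spectrum in $B_i$ and satisfy $M_{\sigma_i}(g_i)\le e^{\Psi(\sigma_i)}$. Given $s$, let $i_0$ be the first index with $\sigma_{i_0}\ge s$. Since $B_i\subset[m_{i-1},m_{i+1}]$, with $m_0=0$, the preceding inequalities and (2.3) give
$$M_s(g_i)\le Ce^{-|i-i_0|}e^{\Psi(s)} .$$
Therefore the last map,
$$(G_i)\longmapsto\sum_ie^{\Psi(\sigma_i)}G_i(e^{-\sigma_i}\,\cdot),$$
is bounded into $X$, and its series converges locally uniformly.

Let $\chi_i$ equal $1$ up to $t_i-w_i/2$, vanish from $t_i+w_i/2$ on, and be linear in between. Put $V_i=T_{\chi_i}$ and $V_0=0$. The two functions
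$$(1-\chi_i(t))e^{-(t-t_i)/w_i},\qquad \chi_i(t)e^{(t-t_i)/w_i}$$
satisfy Lemma 2.1(1) with $h=1/w_i$ and $A=3e$. For $\|f\|_u\le1$, Lemma 2.3 and (2.4) now give
$$M_{\sigma_i}(f-V_if)\le Ce^{-t_i/w_i}M_{\sigma_{i+1}}(f)\le Ce^{\Psi(\sigma_i)},$$
$$M_{\sigma_{i+1}}(V_if)\le Ce^{t_i/w_i}M_{\sigma_i}(f)\le Ce^{\Psi(\sigma_{i+1})}.$$
Hence the first map,
$$f\longmapsto\big(e^{-\Psi(\sigma_i)}(V_if-V_{i-1}f)(e^{\sigma_i}\,\cdot)\big)_i,$$
is bounded, and its $i$th component has spectrum in $B_i'$. The composition preserves every homogeneous component, so it is the identity. ∎

It remains to translate the two conditions into statements about the blocks. Put $L_i=t_i-t_{i-1}$.

**Lemma 2.5.** *For $i\ge2$ the following hold.*

1. *Under* (W1), $L_i\le C(1+t_{i-1})$.
2. *Under* (W2), $L_i\le C(1+w_i)$ *and* $\min(L_i,t_{i-1})\le C(1+w_{i-1})$.

*Proof.* Write $D=D_{\sigma_i}$. Let $\xi$ be an endpoint of $[t_{i-1},t_i]$. Suppose that $N\ge5$, $y\ge1$ and
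$$L_i\ge(N+1)e^{2N}y. \tag{2.6}$$
The total variation of $D$ on $[t_{i-1},t_i]$ is at most $2$. Hence this interval contains a non-integer $t$ such that
$$x:=|t-\xi|\in[y,e^{2N}y],\qquad |D'(t)|\le\frac1{Nx}.$$
For $k=\lceil t\rceil$, (2.1) gives
$$D_{s_k}(t')=D(t')-D(t)-D'(t)(t'-t).$$
Of the two widths $W_k^\pm$, call the one pointing towards $\xi$ *outer* and the other *inner*.

At distance $Nx$ from $t$ on the inner side, $D_{s_k}\le2$. By convexity, the inner width is at least $Nx/2-1\ge Nx/4$.

Suppose in addition that $y\ge w$, where $w=w_i$ if $\xi=t_i$ and $w=w_{i-1}$ if $\xi=t_{i-1}$. By (2.4), $D(t')\ge|t'-\xi|/y$ beyond $\xi$. So the point $t'$ at distance $3x$ beyond $\xi$ is either negative or satisfies $D_{s_k}(t')\ge3-1-4/N>1$. The outer width is then at most $4x+1\le5x$.

We apply this three times.

* Take $\xi=t_{i-1}$ and $y=1+t_{i-1}$. Then $k\le2x$, so $W_k^+/k\ge N/8$.
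* Take $\xi=t_i$ and $y=1+w_i$. Then $W_k^-/W_k^+\ge N/20$.
* Take $\xi=t_{i-1}$ and $y=1+w_{i-1}$, and assume (2.6) with $\min(L_i,t_{i-1})$ on the left. Then $k\ge Nx$, so $\min(W_k^+,k)/W_k^-\ge N/20$.

For a sufficiently large fixed $N$, the first conclusion contradicts (W1), and the other two contradict (W2). So the corresponding inequalities (2.6) fail, which is the assertion. ∎

## 3. Classification theorem

**Theorem 3.1.** *Let $u$ be a growth function and $n\ge1$.*

1. *If* (W1) *and* (W2) *hold, then $H_u(\Omega_n)\cong\ell_\infty$.*
2. *If* (W1) *holds and* (W2) *fails, then $H_u(\Omega_n)\cong H^\infty(\mathbb D)$.*
3. *If* (W1) *fails, then $H_u(\Omega_n)\cong H^\infty(\mathbb B_n)$.*

*Remark.* In particular, under (W1) the isomorphism class does not depend on $n$.

We prepare the proof with several lemmas. Put $Y_d=H^\infty(\mathbb B_d)$. By Lemma A in the Appendix, $Y_d\cong\ell_\infty(Y_d)$.

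Call a family of finite-dimensional spaces *of class $d$* if the identity of each member $E$ factors as
$$E\xrightarrow{\ \iota\ }Y_d\oplus_\infty\cdots\oplus_\infty Y_d\xrightarrow{\ \pi\ }E$$
with $\|\iota\|$ and $\|\pi\|$ bounded uniformly over the family. The number of summands may depend on $E$. We also require that $\iota$ take polynomial values and that $\pi$ depend on finitely many Taylor coefficients. Class $1$ implies class $d$, by extending from and restricting to the first coordinate axis.

Call an interval $[a,b]\subset[0,\infty)$ *$\kappa$-narrow* if $1+b\le\kappa(1+a)$. Let $F_N$ be the Fejér operator, with multiplier $(1-j/N)_+$.

**Lemma 3.2.** *Let $B$ be $\kappa$-narrow. There are finitely many unit vectors $\zeta_l$ and an operator*
$$\Lambda:\Big(\bigoplus_lP_1(B)\Big)_{\ell_\infty}\to P_n(B),\qquad\|\Lambda\|\le(3\kappa)^{n-1},$$
*which recovers each $g\in P_n(B)$ from its slices $w\mapsto g(w\zeta_l)$.*

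*Remark.* For a single degree, this use of the reproducing kernel is due to Ryll and Wojtaszczyk [12].

*Proof.* Let $B=[a,b]$ and $\beta_k=\binom{k+n-1}{n-1}$. By Carathéodory's theorem there are nodes $\zeta_l$ and weights $\gamma_l>0$ that integrate exactly, against normalized measure on the sphere, all polynomials in $\zeta,\bar\zeta$ of degree at most $2b$. For $k\le b$ and $|z|=1$, the expansion of the Szegő kernel [11] gives
$$g_k(z)=\beta_k\sum_l\gamma_l\,g_k(\zeta_l)\langle z,\zeta_l\rangle^k,\qquad \sum_l\gamma_l|\langle z,\zeta_l\rangle|^{2k}=\frac1{\beta_k}.$$
For $G\in P_1(B)$, put
$$\widetilde G(w)=\sum_k\beta_k\widehat G(k)w^k=\frac{(w^{n-1}G)^{(n-1)}}{(n-1)!}.$$
Define $\Lambda((G_l))(z)=\sum_l\gamma_l\widetilde G_l(\langle z,\zeta_l\rangle)$. The first identity shows that $\Lambda$ recovers $g$ from its slices.

Let $j=\lfloor a/2\rfloor$. Bernstein's inequality and Schwarz's lemma give $|\widetilde G(w)|\le\beta_{\lfloor b\rfloor}|w|^{2j}\|G\|$ for $|w|\le1$. By the second identity,
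$$\|\Lambda\|\le\frac{\beta_{\lfloor b\rfloor}}{\beta_j}\le\Big(\frac{b+1}{j+1}\Big)^{n-1}\le(3\kappa)^{n-1}.\qquad∎$$

**Lemma 3.3.**

1. *For fixed $\kappa$, the spaces $P_n(B)$ with $B$ $\kappa$-narrow are of class $1$.*
2. *The spaces $P_n(B)$, for all bounded intervals $B$, are of class $n$.*
3. *The spaces $P^h(B)$, for all bounded intervals $B$, are of class $1$.*

*Proof.* We first show that all spaces $P_1(B)$ are of class $1$, by a device of Bourgain and Pełczyński (see [15]). After division by a power of $w$, we may take $B=[0,N]$ with $N\ge1$ an integer; the remaining cases are trivial. Use
$$\iota g=\big(g,\ w^Ng(1/w)\big),\qquad \pi(G_1,G_2)=F_NG_1+w^N(F_NG_2)(1/w).$$
The two Fejér multipliers add up to $1$, so $\pi\iota$ is the identity. Together with Lemma 3.2 this proves (1).

Next consider $P^h([a,b])$ for a $\kappa$-narrow interval with $b\ge1$. Let $\eta$ be the trapezoid that vanishes at $0$ and beyond $2b$, and equals $1$ on $[\max(a,1),b]$. By Lemma 2.1(2), the splitting $g=T_\eta^+g+(g-T_\eta^+g)$ is uniformly bounded. It factors the identity through two copies of $P_1([a,b])$, one in $z$ and one in $\bar z$. So these spaces are of class $1$.

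Finally, suppose $[a,b]$ is not $32$-narrow, and put $a'=a+1$. Then $b\ge16a'$. Split $g\in P([a,b])$ by the multipliers
$$v_{2a'},\qquad v_{b/4}-v_{2a'},\qquad 1-v_{b/4}.$$
The first and last pieces have spectra in the $5$-narrow intervals $[a,4a']$ and $[b/4,b]$, which have been treated. The middle piece has spectrum in $[2a',b/2]$. It is therefore fixed by the uniformly bounded operator $T_{v_{b/2}-v_{a'}}$, whose range lies in $P([a,b])$.

In the holomorphic case, regard this operator as defined on $Y_n$. This proves (2). In the harmonic case, regard it as defined on $P^h([0,b])$, which is isometric to $P_1([0,2\lfloor b\rfloor])$. This proves (3). ∎

The next lemma produces complemented copies of $Y_d$ from operators that act on a single set $I_k$.

**Lemma 3.4.** *Let $\mathcal K$ be an infinite set of positive integers. For $k\in\mathcal K$, let $A_k:Y_d\to P(I_k)$ and $Q_k:X\to Y_d$ be uniformly bounded operators, and put*
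$$J_kg=e^{\Psi(s_k)}(A_kg)(e^{-s_k}\,\cdot).$$
*Suppose that $Q_kf$ depends only on the $f_j$ with $j\in I_k$, and that $Q_kJ_kg\to g$ pointwise for every $g\in Y_d$. Then $Y_d\prec X$.*

*Moreover, after passing to an infinite subset of $\mathcal K$, the sets $I_k$ are disjoint and*
$$\Big\|\sum_kJ_kg_k\Big\|_u\le C\sup_k\|g_k\|. \tag{3.1}$$

*Proof.* By (2.2), $\min I_k\to\infty$. Put
$$\varepsilon_k(s)=\sup_{\|g\|\le1}e^{-\Psi(s)}M_s(J_kg).$$
By (2.3), these functions are uniformly bounded, and each tends to $0$ as $s\to\log R$. Again by (2.3), they tend to $0$ as $k\to\infty$, uniformly on every half-line $s\le s'$ with $s'<\log R$.

We can therefore thin out $\mathcal K$ so that the $I_k$ are disjoint and the $N$th function $\varepsilon_k$ is at most $2^{-N}$ outside an interval, these intervals being pairwise disjoint. This gives (3.1).

Let $Jg=\sum_kJ_kg$. Let $Qf$ be the pointwise limit of $Q_kf$ along a free ultrafilter on $\mathcal K$. By Montel's theorem, $Q$ maps $X$ boundedly into $Y_d$. Since $Q_kJ=Q_kJ_k$, the operator $QJ$ is the identity. ∎

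**Lemma 3.5.** *If* (W2) *fails, then $Y_1\prec X$.*

*Proof.* Since $W_k^-\le k$, there is an infinite set of indices $k\ge2$ along which one of the following choices gives $1\le N\to\infty$:

* $q=W_k^-$, $\ N=\lfloor\min(W_k^+,k)/q\rfloor$, $\ \nu_j=k-1+jq$;
* $q=W_k^+$, $\ N=\lfloor W_k^-/(2q)\rfloor$, $\ \nu_j=k-jq$.

In both cases $\nu_0,\dots,\nu_N$ lie in $I_k\cap[k/2,2k]$. Also $D_{s_k}(\nu_0)=0$ and $\nu_{-1}\notin I_k$. By convexity,
$$D_{s_k}(\nu_j)\ge|j|\qquad\text{whenever }j<0\text{ and }\nu_j\ge0. \tag{3.2}$$
For $g\in Y_1$, put
$$A_kg=\sum_{j=0}^N\Big(1-\frac jN\Big)\widehat g(j)\,z_1^{\nu_j}.$$
Then $\|A_k\|\le1$.

Let $\eta$ be the trapezoid that vanishes at $0$ and beyond $4k$, and equals $1$ on $[k/2,2k]$. For $\|f\|_u\le1$, set
$$G(w)=e^{-\Psi(s_k)}(T_\eta^+f)(e^{s_k}w,0,\dots,0).$$
By Lemmas 2.1 and 2.3, the holomorphic polynomial $G$ is bounded by $C$ on the unit circle. Averaging $w^{-\nu_0}G(w)$ over the $q$th roots of unity shows that $\sum_{j\in\mathbb Z}\widehat G(\nu_j)w^j$ has the same bound.

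Cauchy's estimate, optimized over the radius, gives $|\widehat G(\nu)|\le e^{-D_{s_k}(\nu)}$. By (3.2), the terms with $j<0$ have total modulus less than $1$. Hence
$$Q_kf=F_N\Big(\sum_{j\ge0}\widehat G(\nu_j)w^j\Big)$$
defines uniformly bounded operators from $X$ to $Y_1$. They depend only on the degrees $\nu_0,\dots,\nu_N$. Finally, $Q_kJ_kg=F_N^2g\to g$ pointwise, so Lemma 3.4 applies. ∎

For $0<c<1$, we use the involutive automorphism of $\mathbb B_n$
$$\varphi_c(z_1,z')=\Big(\frac{c-z_1}{1-cz_1},\ -\frac{\sqrt{1-c^2}\,z'}{1-cz_1}\Big).$$
Writing $\varphi_{c,1}$ for its first coordinate, we have (see [11])
$$1-\varphi_{c,1}(z)=\frac{(1-c)(1+z_1)}{1-cz_1},\qquad 1-|\varphi_c(z)|^2=\frac{(1-c^2)(1-|z|^2)}{|1-cz_1|^2}. \tag{3.3}$$

**Lemma 3.6.** *If* (W1) *fails, then $Y_n\prec H_u(\Omega_n)$.*

*Proof.* Put $b=\max I_k$. Along an infinite set of indices, $4\le b/k\to\infty$. Let $c=1-(kb)^{-1/2}$, so that
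$$k(1-c)\to0,\qquad b(1-c)\to\infty. \tag{3.4}$$
For $g\in Y_n$, let $G=z_1^{2k}\,(g\circ\varphi_c)$. Define
$$A_kg=T_{v_{b/2}}G,\qquad Q_kf(z)=e^{-\Psi(s_k)}\big(T_{v_{b/2}-v_k}f\big)\big(e^{s_k}\varphi_c(z)\big).$$
Both operators involve only degrees in $[k,b]$. They are uniformly bounded by Lemmas 2.1 and 2.3.

Since $G$ has no degrees below $2k$,
$$Q_kJ_kg=(T_{v_{b/2}}^2G)\circ\varphi_c .$$
The function $G-T_{v_{b/2}}^2G$ is bounded by $C\|g\|$ and has no degrees below $b/2$. By Schwarz's lemma,
$$\big|Q_kJ_kg(z)-\varphi_{c,1}(z)^{2k}g(z)\big|\le C\|g\|\,|\varphi_c(z)|^{b/2}.$$
For fixed $z\in\mathbb B_n$, (3.3) and (3.4) show that the right side tends to $0$ and that $\varphi_{c,1}(z)^{2k}\to1$. So Lemma 3.4 applies. ∎

*Proof of Theorem 3.1.* Proposition 2.4, Lemma 3.3(2) and Lemma A give $H_u(\Omega_n)\prec Y_n$ for every $u$. Together with Lemma 3.6 and Fact 2.1, this proves (3).

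Assume (W1). For $i\ge2$ we have $B_i\subset[t_{i-2},t_{i+1}]$. By Lemma 2.5(1), all the $B_i$ are $\kappa$-narrow for a single $\kappa$. Proposition 2.4, Lemma 3.3(1) and Lemma A give $H_u(\Omega_n)\prec Y_1$. Together with Lemma 3.5 and Fact 2.1, this proves (2).

Assume both conditions, and let $i\ge2$. Since $t_{i-1}\ge1$, Lemma 2.5 yields
$$L_i\le C\big(1+\min(w_{i-1},w_i)\big). \tag{3.5}$$
Let $\tau_i$ be the trapezoid equal to $1$ on $B_i'$ and to $0$ off $B_i$. By (2.5), $\tau_i(0)=0$ and $B_i$ has length at most $2L_i$. Identify $L^\infty(\mathbb T)$ with the bounded harmonic functions on $\mathbb D$. By (3.5) and Lemma 2.1(2), the operators
$$T_{\tau_i}^+:L^\infty(\mathbb T)\to P_1(B_i)$$
are uniformly bounded. They fix $P_1(B_i')$.

Given $g\in P_n(B_i')$, take its slices as elements of $L^\infty(\mathbb T)$, apply $T_{\tau_i}^+$ to each, and then apply the operator $\Lambda$ of Lemma 3.2 for $B_i$. The result is $g$. Thus the inclusions $P_n(B_i')\to P_n(B_i)$ factor uniformly through $\ell_\infty$. The first block is finite-dimensional. By Proposition 2.4, $H_u(\Omega_n)\prec\ell_\infty$, and Fact 2.2 proves (1). ∎

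## 4. Harmonic functions and the closure of the polynomials

**Theorem 4.1.** *Let $u$ be a growth function. If* (W2) *holds, then $h_u\cong\ell_\infty$. Otherwise $h_u\cong H^\infty(\mathbb D)$.*

*Remark.* For the weight of Example 1.2, we obtain $h_u\cong\ell_\infty$, while $H_u(\mathbb B_n)\cong H^\infty(\mathbb B_n)$.

*Proof.* Proposition 2.4, Lemma 3.3(3) and Lemma A give $h_u\prec Y_1$. If (W2) fails, Lemma 3.5 and Fact 2.1 finish the proof.

Assume (W2). By Proposition 2.4 and Fact 2.2, it suffices to show that the operators $T_{\tau_i}:L^\infty(\mathbb T)\to P^h(B_i)$, $i\ge2$, are uniformly bounded.

If $L_i\le t_{i-1}$, Lemma 2.5(2) gives (3.5), and Lemma 2.1(2) applies to $\tau_i$.

If $L_i>t_{i-1}$, write $\tau_i=\eta_1-\eta_2$. Here $\eta_1$ descends linearly from $1$ to $0$ on $[t_i+w_i/2,\,t_i+w_i]$, the function $\eta_2$ does so on $[t_{i-1}-w_{i-1},\,t_{i-1}-w_{i-1}/2]$, and both are constant on either side. By Lemma 2.5(2), their supports have lengths at most
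$$3L_i\le C(1+w_i)\qquad\text{and}\qquad t_{i-1}\le C(1+w_{i-1}),$$
respectively. Lemma 2.1(2) applies to each of them. ∎

Let $X^0$ be the closure of the polynomials in $X$. Let $Z_d$ be the $c_0$-sum of the spaces $P_d([0,N])$, $N=0,1,\dots$, each repeated infinitely often. Then $Z_d\cong c_0(Z_d)$.

**Theorem 4.2.** *Theorems 3.1 and 4.1 remain true for $X^0$ when $\ell_\infty$, $H^\infty(\mathbb D)$ and $H^\infty(\mathbb B_n)$ are replaced by $c_0$, $Z_1$ and $Z_n$.*

*Proof.* The factorization in Proposition 2.4 restricts to $X^0$ and to the $c_0$-sums of the blocks.

In the cases that gave $\ell_\infty$, the inclusions $P(B_i')\to P(B_i)$ factor uniformly through $\ell_\infty$. Every finite-dimensional subspace of $\ell_\infty$ lies in a subspace that is $2$-isomorphic to some $\ell_\infty^N$. Hence $X^0\prec c_0$, and Fact 2.2 applies.

In the other cases the blocks are of class $d$, with $d=1$ or $d=n$ as above. Since the maps $\iota$ take polynomial values, $X^0\prec Z_d$.

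For the converse, use the operators $J_k,Q_k$ supplied by Lemma 3.5 or 3.6, thinned out as in Lemma 3.4. By Lemma 3.3(2), the summands $E$ of $Z_d$ are of class $d$, with maps $\iota_E$ and $\pi_E$. Assign to each $E$ a finite set $\mathcal K_E\subset\mathcal K$, with one index for each copy of $Y_d$ in its factorization. Take these sets pairwise disjoint, and put
$$S_E=\pi_E\circ\Big(\bigoplus_{k\in\mathcal K_E}Q_kJ_k\Big)\circ\iota_E .$$
Bounded pointwise convergence implies convergence of Taylor coefficients. We can therefore choose the indices so large that $\|S_E-\mathrm{id}\|\le1/2$.

By (3.1), the map
$$(x_E)\longmapsto\sum_E\sum_{k\in\mathcal K_E}J_k(\iota_Ex_E)_k$$
is bounded from $Z_d$ to $X^0$. A bounded left inverse is
$$f\longmapsto\big(S_E^{-1}\pi_E(Q_kf)_{k\in\mathcal K_E}\big)_E .$$
It takes polynomials to finite sequences, and hence takes $X^0$ into $Z_d$. Thus $Z_d\prec X^0$, and Fact 2.1 applies. ∎

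## 5. Comparison of the three classes

The isomorphisms above do not depend on this section. To tell the last two classes apart, we quote two results.

**Fact 5.1.** For $1<p<\infty$, every $p$-summing operator on $H^\infty(\mathbb D)$ is $p$-integral.

For the disc algebra this is the theorem of Mitiagin and Pełczyński [8], [10]. The property passes to the bidual, in which $H^\infty(\mathbb D)$ is complemented; see also [3].

**Fact 5.2** (Bourgain [4]). For some $p\in(1,\infty)$, there is a $p$-summing operator on the ball algebra $A(\mathbb B_2)$ that is not $p$-integral.

**Theorem 5.1.** *Let $n\ge2$. The spaces $\ell_\infty$, $H^\infty(\mathbb D)$ and $H^\infty(\mathbb B_n)$ are pairwise non-isomorphic. Consequently, each implication in Theorem 3.1 is an equivalence.*

*Proof.* The space $Y_1$ is not complemented in $L^\infty(\mathbb T)$ (see [15]), so it is not injective. Since $Y_1\prec Y_n$, neither space is isomorphic to $\ell_\infty$.

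Suppose that $Y_n\cong Y_1$. Then $Y_2\prec Y_1$, so the conclusion of Fact 5.1 holds for $Y_2$. Let $T$ be the operator in Fact 5.2. For $\rho<1$, define $T_\rho f=T(f(\rho\,\cdot))$ on $Y_2$.

The $p$-summing norms of the $T_\rho$ are bounded by that of $T$. By the closed graph theorem, their $p$-integral norms are uniformly bounded as well. On $A(\mathbb B_2)$ they converge pointwise to $T$. The $p$-integral norm is lower semicontinuous under pointwise convergence, so $T$ is $p$-integral. This is a contradiction. ∎

**Corollary 5.2.** *Let $L_u^\infty$ be the space of measurable functions $f$ with $f(z)/u(|z|)$ essentially bounded. Then $H_u(\Omega_n)$ is complemented in $L_u^\infty$ if and only if* (W1) *and* (W2) *hold. The space $h_u$ is complemented in $L_u^\infty$ if and only if* (W2) *holds.*

*Proof.* A closed subspace of the injective space $L_u^\infty$ is complemented exactly when it is injective. Apply Theorems 3.1 and 4.1. ∎

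## Appendix

For the disc, the following lemma is due to Wojtaszczyk [14]. We include a proof that works in every dimension.

**Lemma A.** $Y_d\cong\ell_\infty(Y_d)$ *for every $d\ge1$.*

*Proof.* By Fact 2.1, it suffices to prove that $\ell_\infty(Y_d)\prec Y_d$. Put $\delta_N=2^{-N^2}$ and
$$\psi_N(\omega)=\frac{\delta_N}{\delta_N+\omega}-\frac{\delta_{N+1}}{\delta_{N+1}+\omega}=\frac{(\delta_N-\delta_{N+1})\,\omega}{(\delta_N+\omega)(\delta_{N+1}+\omega)}.$$
For $\operatorname{Re}\omega>0$ we have $|\psi_N(\omega)|\le2\psi_N(|\omega|)$. By telescoping, $\sum_N\psi_N(|\omega|)\le1$.

Let $c_N=1-\sqrt{\delta_N\delta_{N+1}}$. Fix $z\in\mathbb B_d$ and put $\omega_N=1-\varphi_{c_N,1}(z)$. By (3.3), $|\omega_N|$ is comparable to $\sqrt{\delta_N\delta_{N+1}}$. Hence
$$\psi_N(\omega_N)\to1,\qquad \sum_{N'\ne N}|\psi_{N'}(\omega_N)|\le2\big(1-\psi_N(|\omega_N|)\big)\to0. \tag{A.1}$$

Partition the positive integers into infinite sets $\mathcal N_j$, and choose a free ultrafilter $\mathcal U_j$ on each. Define
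$$J((g_j))(z)=\sum_j\sum_{N\in\mathcal N_j}\psi_N(1-z_1)\,g_j(\varphi_{c_N}(z)),\qquad (Qf)_j=\lim_{N,\,\mathcal U_j}f\circ\varphi_{c_N}.$$
By Montel's theorem these functions are holomorphic, and $\|J\|\le2$, $\|Q\|\le1$. Since each $\varphi_{c_N}$ is an involution, (A.1) shows that $QJ$ is the identity. ∎
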